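# Bifurcation diagrams of recurrent cubic equations: a sharp threshold and a realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elia, Fabbri and Núñez described several bifurcation diagrams of $x'=-x^3+c(t)x^2+\varepsilon(b(t)x+a(t))$ with recurrent coefficients satisfying $a<0<b$ and $c>0$. We determine all possible ways in which the number and type of minimal sets can depend on $\varepsilon>0$. In particular, over any aperiodic minimal base, every compact subset of $(0,\infty)$ is the set of positive nonhyperbolic parameters of such a family. For $\varepsilon<0$ we prove that there is no bifurcation when $\sup c\le 9\inf(-a/b)$, apart from the autonomous cusp. The constant 9 is optimal; the previous constant was 3, under additional hypotheses.

## 1. Introduction

Let $(\omega,t)\mapsto\omega t$ be a minimal flow on a compact metric space $\Omega$, and let $a,b,c\in C(\Omega)$. Consider the skew-product flow on $\Omega\times\mathbb R$ defined by
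$$x'=p_\varepsilon(\omega t,x),\qquad p_\varepsilon=-x^3+c\,x^2+\varepsilon(b\,x+a).\tag{1}$$
Unless stated otherwise, $a<0<b$ and $c>0$. We put $s=-a/b$, and write $g_-$ and $g_+$ for the minimum and maximum of a function $g$.

A minimal set is *hyperbolic attractive* (or *repulsive*) if it is the graph of a continuous function and is uniformly exponentially stable in forward (or backward) time. A parameter is *critical* if some minimal set is not hyperbolic. The base is *aperiodic* if it is not a single orbit.

### Previous results

The best results I know for (1) are those of Elia, Fabbri and Núñez [EFN], which build on [DNO]. They assume that the base is uniquely ergodic. They show that $0$ is a saddle-node, and that there are three hyperbolic minimal sets for small and for large $\varepsilon>0$. Their main theorems give the following.

* **[EFN, Theorem 3.7].** Let $c_+<s_-$. There are at least two positive critical values. If $s$ is constant there are exactly two, both saddle-nodes. If $c_+<3c_-$ there is no negative one.
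* **[EFN, Theorem 3.8].** Let $c_->s_+$. There is no positive critical value. If $s$ is constant there are at most two negative ones. If $c_+<3s_-$ there is no negative one.
* **[EFN, Theorem 3.9].** If $c\equiv s$ is constant, the only nonzero critical value is a transcritical bifurcation.

### New results

None of our results needs unique ergodicity.

**Theorem 1 (negative parameters).** *Let $a<0\le b$, $c>0$ and $c_+b+9a\le0$. For $b>0$ the last condition reads $c_+\le9s_-$. Then for every $\varepsilon<0$ the global attractor is a single hyperbolic attractive minimal set, unless $p_\varepsilon\equiv-(x-c_+/3)^3$. On no base can 9 be replaced by a larger constant.*

So the hypothesis $c_+<3c_-$ of [EFN, Theorem 3.7(iii)] can be deleted. In [EFN, Theorem 3.8(iii)] the constant 3 becomes 9. The ranges of $c$ and $s$ may also overlap.

Let $E_j$ be the set of $\varepsilon>0$ for which there are exactly $j$ minimal sets.

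**Theorem 2 (all diagrams for positive parameters).**

1. *We have $(0,\infty)=E_1\cup E_2\cup E_3$. The set $E_1$ is open, $E_1\cup E_2$ is compact, and $E_2$ is the set of positive critical values. The types of the minimal sets are determined by their number, as in Proposition 6.*
2. *Conversely, let $\Omega$ be any aperiodic minimal flow. Let $U\subset K\subset(0,\infty)$, with $U$ open and $K$ compact, and let $0<\delta\le1/2$. There are continuous coefficients with $b>0$, $s\equiv1$ and $\|c-1\|\le\delta$ such that*
$$E_1=U,\qquad E_2=K\setminus U,\qquad E_3=(0,\infty)\setminus K.$$

For uniquely ergodic bases, part 1 is essentially in [EFN]. The new statement is that there is no other constraint. For example, with two-frequency quasiperiodic coefficients, the positive bifurcation values can form any Cantor set. A nonhyperbolic minimal set can also be present throughout an interval of parameters. Together, Theorems 1 and 2 give all diagrams on the whole line in the class $c_+\le9s_-$.

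**Theorem 3 (the regime $c_+<s_-$).**

1. *Suppose that*
$$27\,b_+(s_+-s_-)<4\,b_-(s_+-c_+).\tag{2}$$
*Then there are exactly three critical values $0<\varepsilon_*<\varepsilon^*$ in $\mathbb R$. All three are saddle-nodes, and $E_1=(\varepsilon_*,\varepsilon^*)$.*
2. *Condition (2) cannot be replaced by $c_+<s_-$. Let $\Omega,U,K,\delta$ be as in Theorem 2(2), with $K\neq\emptyset$, and let $0<\varepsilon_0<\min K$. There are coefficients with $s\ge2$ and $\|c-1\|\le\delta$ such that $E_1\cap[\varepsilon_0,\infty)=U$ and $E_2\cap[\varepsilon_0,\infty)=K\setminus U$.*

Condition (2) is open and implies $c_+<s_-$. For constant $s$ it is just $c_+<s$.

**Corollary 4.** *For periodic coefficients, $E_2$ is finite. However, the number of saddle-nodes is unbounded, even when $s\equiv1$ and $b,c$ are trigonometric polynomials with a common period.*

I do not classify the negative parameters when $c_+>9s_-$. The coefficients constructed in Theorems 2 and 3 are continuous, and no further regularity is claimed.

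Some ingredients are borrowed. The substitution $z=1/x$ is classical for Abel equations; see [Ko]. The function $D$ of Section 4 is a variational version of the bifurcation value used for concave equations, as in [LNO, Theorem 2.11]. Lemma 8 adapts the idea of generic uniqueness of minimizing measures [M].

## 2. Standard facts

The following facts hold over any minimal base. For (S1) and (S2) see [CNO] and [EFN, Proposition 2.1, Theorems 2.3 and 2.6]. Fact (S3) is the classical persistence of hyperbolicity.

* **(S1)** Nonempty compact invariant sets project onto $\Omega$. Distinct minimal sets are fibrewise ordered. Every minimal set has a one-point fibre.
* **(S2)** A minimal set is hyperbolic attractive (or repulsive) if and only if the exponent $\int\partial_xp_\varepsilon\,d\nu$ is negative (or positive) for every invariant probability measure $\nu$ on it. Equation (1) has a global attractor. If all minimal sets are hyperbolic attractive, the attractor is a single such set.
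* **(S3)** A hyperbolic minimal set persists under perturbations of the vector field that are small near it, together with their $x$-derivative.

We also use three elementary facts. Minimal sets are connected. Their invariant measures have full support. The vector field vanishes at any point where $x$ attains its maximum or minimum over a compact invariant set.

## 3. Proof of Theorem 1

Let $\varepsilon<0$. Since $p_\varepsilon>0$ for $x\le0$, every minimal set $\mathcal M$ lies in $\{x>0\}$. For $x>0$ put
$$\sigma=c_+/9,\qquad y=x/\sigma,\qquad q=\max\{(9-y)/4,\,1\}\in[1,9/4).$$
The function $q\,p_\varepsilon/x$ is the derivative along the flow of a $C^1$ function of $x$. So it has integral zero for every invariant probability measure $\nu$ on $\mathcal M$.

Direct computation gives
$$\partial_xp_\varepsilon-\frac qx\,p_\varepsilon=-xA_1-\frac{|\varepsilon|}{x}A_2,$$
where
$$A_1=\frac c9N_1+\Big(1-\frac c{c_+}\Big)x(3-q),\qquad N_1=y(3-q)-9(2-q),$$
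$$A_2=b\sigma N_2-q(a+b\sigma),\qquad N_2=y(1-q)+q.$$
For $y\le5$ we have $N_1=N_2=(y-3)^2/4$. For $y\ge5$ we have $N_1=2y-9$ and $N_2=1$. By hypothesis $a+b\sigma\le0$. Hence $A_1,A_2\ge0$, and every exponent is nonpositive.

Suppose an exponent is zero. Then $A_1=A_2=0$ on $\mathcal M$, which forces $x=3\sigma$, $c=c_+$ and $a=-b\sigma$ there. As $\mathcal M$ projects onto $\Omega$, the last two identities hold everywhere, and $x\equiv3\sigma$ is a solution. This gives $\varepsilon b\equiv-27\sigma^2$, so $p_\varepsilon=-(x-3\sigma)^3$. In every other case all exponents are negative, and (S2) applies.

For sharpness, take constant coefficients with $c>9s$. The equilibria in $(s,c)$ solve
$$-\varepsilon b=\frac{x^2(c-x)}{x-s}.$$
The right side runs from $+\infty$ to $0$ and has positive derivative at $x=3s$. So there are three equilibria for an interval of negative $\varepsilon$. ∎

## 4. A discriminant for positive parameters

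Let $\varepsilon>0$. In Lemma 5 and Proposition 6 the function $c$ may have any sign. The substitution $z=1/x$ preserves exponents and turns (1) into $z'=F_\varepsilon(\omega t,z)$, where
$$F_\varepsilon=\frac1z-c+\varepsilon b\,(sz^2-z).$$
On $z>0$ we have $\partial_z^2F_\varepsilon>0$, and $F_\varepsilon\to+\infty$ uniformly as $z\to0$ or $z\to\infty$.

Let $C^1(\Omega)$ be the space of continuous functions $\zeta$ with a continuous derivative $\dot\zeta$ along the flow. For positive $\zeta\in C^1(\Omega)$ put
$$R_\varepsilon[\zeta]=F_\varepsilon(\cdot,\zeta)-\dot\zeta,\qquad\text{and define}\qquad D(\varepsilon)=\inf_{\zeta>0}\ \max_\Omega R_\varepsilon[\zeta].$$
Since $\dot\zeta=0$ at a maximum point of $\zeta$, we have $\min_{\Omega\times(0,\infty)} F_\varepsilon\le D(\varepsilon)\le\max_\Omega F_\varepsilon(\cdot,1)$.

Replacing $c$ by $c+\mu$ replaces $D$ by $D-\mu$ and gives the equation
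$$z'=F_\varepsilon(\omega t,z)-\mu,\qquad z>0.\tag{3}$$

**Lemma 5.**

(a) *If $\max R_\varepsilon[\zeta]<\mu$, then (3) has a minimal set strictly below the graph of $\zeta$, and another strictly above it.*

(b) *Suppose (3) has a nonempty compact invariant set in $\Omega\times[m,M]$, where $m>0$, and let $\mu'>\mu$. Then $\max R_\varepsilon[\zeta]<\mu'$ for some $\zeta\in C^1(\Omega)$ with values in $[m,M]$.*

(c) *Equation (3) has a nonempty compact invariant set if and only if $\mu\ge D(\varepsilon)$.*

(d) *Let $\varepsilon b$ and $s$ range between fixed positive constants, and let $\|c\|$ be bounded. There is a fixed interval $[m,M]\subset(0,\infty)$ containing the $z$-range of every compact invariant set of (3) with $\mu\le\max\{0,D(\varepsilon)+1\}$. The infimum defining $D$ may be restricted to $\zeta$ with values in $[m,M]$. Hence any two such equations satisfy*
$$|D-\tilde D|\le\max_{\Omega\times[m,M]}|F-\tilde F|.$$

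*Proof.* (a) Solutions cross the graph of $\zeta$ strictly downwards. For small $m$ and large $M$, the region $\{m\le z\le\zeta\}$ is forward invariant and $\{\zeta\le z\le M\}$ is backward invariant. Each region contains a minimal set. These sets cannot touch the graph, because the crossing is strict.

(b) Suppose the conclusion fails. Consider the set of $g\in C(\Omega)$ such that $g\ge R_\varepsilon[\zeta]$ for some $\zeta$ with values in $[m,M]$. It is convex, because $F_\varepsilon$ is convex in $z$. It is disjoint from the open convex set $\{g:\max g<\mu'\}$. The Hahn–Banach theorem gives a separating functional, which is necessarily positive. After normalization it is a probability measure $\rho$ with
$$\int R_\varepsilon[\zeta]\,d\rho\ge\mu'\quad\text{for all such }\zeta.$$

Let $\mathfrak z(\omega)$ be the lowest point of the invariant set over $\omega$. Then $t\mapsto\mathfrak z(\omega t)$ solves (3). The function $\mathfrak z$ is lower semicontinuous, so it is a pointwise limit of continuous functions $\psi_k:\Omega\to[m,M]$. Apply the inequality to
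$$\zeta(\omega)=\frac1h\int_0^h\psi_k(\omega t)\,dt,\qquad\dot\zeta(\omega)=\frac{\psi_k(\omega h)-\psi_k(\omega)}h.$$
Let $k\to\infty$ and then $h\to0$. Bounded convergence gives $\mu\ge\mu'$, a contradiction.

(c) and (d). If $F_\varepsilon>\mu$ for $z\notin[m,M]$, every compact invariant set lies in $\Omega\times[m,M]$, since $z'=0$ at its extreme points. This gives the uniform interval.

By (b), a compact invariant set can exist only if $\mu\ge D$. By (a), one exists if $\mu>D$. Let $\mu\downarrow D$ and apply the Arzelà–Ascoli theorem. This gives a full solution for $\mu=D$ with values in $[m,M]$, whose orbit closure is compact and invariant. Applying (b) to this set proves the rest of (d). ∎

In particular, $D$ is continuous.

**Proposition 6.** *For $\varepsilon>0$, equation (1) has exactly one minimal set in $\{x<0\}$, and it is hyperbolic attractive. All other minimal sets lie in $\{x>0\}$, and they are as follows.*

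* *If $D(\varepsilon)>0$, there are none.*
* *If $D(\varepsilon)=0$, there is exactly one, and it is nonhyperbolic.*
* *If $D(\varepsilon)<0$, there are exactly two, both hyperbolic. In the variable $x$, the lower is repulsive and the upper is attractive.*

*If $\varepsilon_n\to\varepsilon>0$ and $D(\varepsilon_n)<0=D(\varepsilon)$, the minimum distance between the two positive graphs tends to zero.*

*Proof.* Solutions cross $x=0$ strictly downwards. So no minimal set meets $x=0$, and the forward invariant region $\{x\le0\}$ contains a minimal set.

Let $z_1<z_2$ be solutions over the same base orbit, lying in distinct minimal sets of the same sign. Then $\log(z_2-z_1)$ is bounded, and
$$\frac d{dt}\log(z_2-z_1)=\frac{F_\varepsilon(z_2)-F_\varepsilon(z_1)}{z_2-z_1}.\tag{4}$$
For $z<0$ we have $\partial_zF_\varepsilon=-z^{-2}+\varepsilon b(2sz-1)<0$. So the negative minimal set is unique by (4), and hyperbolic attractive by (S2).

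For positive minimal sets, strict convexity gives a uniform $\kappa>0$ such that the right side of (4) lies between $\partial_zF_\varepsilon(z_1)+\kappa$ and $\partial_zF_\varepsilon(z_2)-\kappa$. Averaging in time shows that the first set is hyperbolic attractive and the second is hyperbolic repulsive. In particular there cannot be three positive minimal sets.

The cases $D\ne0$ now follow from Lemma 5(a),(c). If $D=0$, there is a positive minimal set. A hyperbolic one would persist in (3) for small $\mu<0$, contradicting Lemma 5(c). So it is nonhyperbolic, and therefore unique.

Suppose the last assertion fails. By Lemma 5(d) and the Arzelà–Ascoli theorem, at $\varepsilon$ there are two uniformly separated full solutions over the same orbit, with values in $[m,M]$. The orbit closure of this pair in $\Omega\times[m,M]^2$ contains a minimal set. Both of its projections equal the unique positive minimal set. Every fibre of that set then has at least two points, contradicting (S1). ∎

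Thus an isolated zero at which $D$ changes sign is a saddle-node in the sense of [EFN]: two hyperbolic graphs collide in a nonhyperbolic minimal set and disappear.

Now let $c>0$. The constant test functions $\zeta=2/c_-$ and $\zeta=2/(3s_+)$ give, respectively,
$$D(\varepsilon)<0\quad\text{if}\quad\varepsilon\le\frac{c_-^3}{8b_+s_+}\quad\text{or}\quad\varepsilon\ge\frac{27s_+^2}{4b_-}.\tag{5}$$
Since $E_1=\{D>0\}$, $E_2=\{D=0\}$ and $E_3=\{D<0\}$, this proves **Theorem 2(1)**.

The saddle-node at $0$ also needs no unique ergodicity. Fix $0<r<\min(c_-,s_-)$.

* For small $\varepsilon>0$ we have $p_\varepsilon(\cdot,\pm r)>0>p_\varepsilon(\cdot,0)$, so the two lower graphs lie in $|x|<r$.
* For $\varepsilon=0$, the only minimal set meeting this strip is the nonhyperbolic set $x=0$.
* For $\varepsilon<0$, no minimal set meets the strip, because $p_\varepsilon>0$ for $x\le r$.

## 5. Proof of Theorem 3(1)

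By (2), $c_+<s_-$. So Theorem 1 excludes negative critical values; its exceptional case has $c=9s$ and does not occur.

Put $\varepsilon_1=27s_+^2/(4b_-)$. By (5), it remains to study $0<\varepsilon\le\varepsilon_1$. For these parameters and $x\in[s_-,s_+]$,
$$p_\varepsilon\le x^2(c_+-x)+\varepsilon_1b_+(x-s_-).$$
The right side is increasing on $[s_-,s_+]$, because $\varepsilon_1b_+>3s_+^2$. By (2), it is negative at $s_+$. Hence $p_\varepsilon<0$ on $\Omega\times[s_-,s_+]$.

Every positive minimal set is therefore either *low*, with $x<s_-$, or *high*, with $x>s_+$. Let $I_{\rm lo}$ and $I_{\rm hi}$ be the sets of $\varepsilon\in(0,\varepsilon_1]$ having a low or a high minimal set, respectively. Both are relatively closed, by Lemma 5(d) and the Arzelà–Ascoli theorem. Lemma 5(a), with the test functions used for (5), shows that $I_{\rm lo}$ contains all small $\varepsilon$ and that $\varepsilon_1\in I_{\rm hi}$.

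*The two sets are disjoint.* Otherwise, put $r=1/s_+$ and take solutions $z_1<r<z_2$ over the same orbit, in a high and a low minimal set. Convexity gives
$$\frac d{dt}\log\frac{z_2-r}{r-z_1}=\frac{F_\varepsilon(z_2)}{z_2-r}+\frac{F_\varepsilon(z_1)}{r-z_1}\ge F_\varepsilon(r)\Big(\frac1{z_2-r}+\frac1{r-z_1}\Big).$$
The right side is bounded below by a positive constant, whereas the logarithm is bounded. This is a contradiction.

*The two sets are intervals.* Let $\varepsilon\in I_{\rm lo}$ and $0<\varepsilon'<\varepsilon$. A low minimal set lies in $\Omega\times[m,M]$ with $m>1/s_-$. On this strip,
$$F_{\varepsilon'}-F_\varepsilon=(\varepsilon'-\varepsilon)\,bz(sz-1)$$
is bounded above by a negative constant. Lemma 5(b) gives $\zeta\ge m$ with $\max R_{\varepsilon'}[\zeta]<0$. So $D(\varepsilon')<0$, and $\varepsilon'\in I_{\rm lo}$ by Lemma 5(a). In the same way, if $\varepsilon\in I_{\rm hi}$ and $\varepsilon<\varepsilon'\le\varepsilon_1$, then $D(\varepsilon')<0$ and $\varepsilon'\in I_{\rm hi}$.

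It follows that $I_{\rm lo}=(0,\varepsilon_*]$ and $I_{\rm hi}=[\varepsilon^*,\varepsilon_1]$ with $\varepsilon_*<\varepsilon^*$. Moreover $D>0$ on $(\varepsilon_*,\varepsilon^*)$, and $D<0$ outside $[\varepsilon_*,\varepsilon^*]$. Proposition 6 finishes the proof. ∎

## 6. Prescribing the sign of the discriminant

In this section $\Omega$ is aperiodic. The idea is that slow variation through a family of equations produces approximately the maximum of their discriminants. We iterate this operation, so that every prescribed zero can be attained exactly by smaller and smaller perturbations.

Fix positive $b_0,c_0,s\in C(\Omega)$. Give $X=C(\Omega)^2$ the maximum norm, and identify real numbers with constant functions. For $P=(\beta,\gamma)\in X$ and $u\in\mathbb R$, let $\Lambda_P(u)$ be the value $D(e^u)$ for the coefficients
$$b=e^\beta b_0,\qquad c=c_0-\gamma,\qquad a=-sb.$$
By Lemma 5(d), $\Lambda$ is Lipschitz on bounded subsets of $X\times\mathbb R$. For constants $\tau$ and $\kappa$,
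$$\Lambda_{P+(\tau,\kappa)}(u)=\Lambda_P(u+\tau)+\kappa.\tag{6}$$

### 6.1 Slow variation

Choose $\omega_0,\omega_1$ on different orbits. Let $\psi_n:\Omega\to[0,1]$ be continuous and equal to $i$ on the orbit segment $\omega_i[0,n]$, for $i=0,1$. Put
$$\theta_n(\omega)=\frac1n\int_0^n\psi_n(\omega t)\,dt.$$
Then $\theta_n\in C^1(\Omega)$ and $|\dot\theta_n|\le1/n$. Since $\Omega$ is connected, $\theta_n(\Omega)=[0,1]$.

For a continuous path $\pi:[0,1]\to X$, define $\pi^n\in X$ by $\pi^n(\omega)=\pi(\theta_n(\omega))(\omega)$.

**Lemma 7.** *As $n\to\infty$, $\Lambda_{\pi^n}\to\max_{r\in[0,1]}\Lambda_{\pi(r)}$ locally uniformly.*

*Proof.* By equicontinuity, it suffices to fix $u$. Write $F^r$ and $R^r$ for the objects attached to $\pi(r)$ at $\varepsilon=e^u$. The vector field attached to $\pi^n$ is $F^{\theta_n(\omega)}(\omega,z)$.

For the upper bound, let $\mu>\max_r\Lambda_{\pi(r)}(u)$. By compactness, there are a finite smooth partition of unity $(\chi_i)$ on $[0,1]$ and positive $\zeta_i\in C^1(\Omega)$ such that $R^r[\zeta_i]<\mu$ for $r\in\operatorname{supp}\chi_i$. Put $\zeta=\sum_i\chi_i(\theta_n)\zeta_i$. By convexity,
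$$F^{\theta_n}(\cdot,\zeta)-\dot\zeta\le\mu-\dot\theta_n\sum_i\chi_i'(\theta_n)\zeta_i=\mu+O(1/n).$$

For the lower bound, fix $r$ and choose $\bar\omega_n$ with $\theta_n(\bar\omega_n)=r$. Pass to a subsequence along which $\mu_n=\Lambda_{\pi^n}(u)$ tends to its lower limit $\mu$, and $\bar\omega_n\to\bar\omega$. Lemma 5 gives full solutions, with values in a fixed $[m,M]$, of
$$z'=F^{\theta_n(\bar\omega_nt)}(\bar\omega_nt,z)-\mu_n.$$
We have $\theta_n(\bar\omega_nt)\to r$ locally uniformly in $t$. So a subsequence converges to a full solution of $z'=F^r(\bar\omega t,z)-\mu$ with values in $[m,M]$. Lemma 5(c) gives $\Lambda_{\pi(r)}(u)\le\mu$. ∎

### 6.2 Generic uniqueness of the maximum

**Lemma 8.** *Fix $\beta$ and a compact interval $J$. For a dense set of $\gamma\in C(\Omega)$, the function $\Lambda_{(\beta,\gamma)}$ has a unique maximum point on $J$.*

*Proof.* The quantity $\max R_\varepsilon[\zeta]$ is jointly convex in $(\zeta,\gamma)$. Hence $\gamma\mapsto\Lambda_{(\beta,\gamma)}(u)$ is convex, and so is $\Phi(\gamma)=\max_J\Lambda_{(\beta,\gamma)}$. Both are continuous.

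By Mazur's theorem [P, Chapter 1], a continuous convex function on a separable Banach space is Gateaux differentiable on a dense set. Let $\gamma$ be such a point for $\Phi$, and let $\rho$ be the derivative. Since $\Phi$ is monotone and commutes with adding constants, $\rho$ is a probability measure.

Let $u=\log\varepsilon$ be a maximum point. Any subgradient of $\Lambda_{(\beta,\cdot)}(u)$ at $\gamma$ is a subgradient of $\Phi$, so it equals $\rho$. Thus
$$\Lambda_{(\beta,\gamma+\phi)}(u)\ge\Phi(\gamma)+\int\phi\,d\rho\qquad\text{for all }\phi\in C(\Omega).$$
For $\phi=-R_\varepsilon[\zeta]$ the left side is nonpositive. Therefore
$$\int R_\varepsilon[\zeta]\,d\rho\ge\Phi(\gamma)\qquad\text{for all positive }\zeta\in C^1(\Omega).\tag{7}$$

Suppose there are two maximum points, corresponding to $\varepsilon_1<\varepsilon_2$. For $0<h<1$ put $\bar\varepsilon=\frac12\big((1+h)\varepsilon_1+(1-h)\varepsilon_2\big)\in(\varepsilon_1,\varepsilon_2)$. Then
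$$\tfrac12R_{\varepsilon_1}[(1+h)\zeta]+\tfrac12R_{\varepsilon_2}[(1-h)\zeta]-R_{\bar\varepsilon}[\zeta]=\frac{h^2}{(1-h^2)\zeta}+\frac h2\,bs\zeta^2\big((1+h)\varepsilon_1-(1-h)\varepsilon_2\big).$$
Take $[m,M]$ from Lemma 5(d), valid for all $\varepsilon\in[\varepsilon_1,\varepsilon_2]$. Fix $h$ so small that the right side is at most some $-\kappa<0$ whenever $m\le\zeta\le M$. Since $D(\bar\varepsilon)\le\Phi(\gamma)$, there is such a $\zeta$ with $\max R_{\bar\varepsilon}[\zeta]<\Phi(\gamma)+\kappa$. Integrating against $\rho$ contradicts (7). ∎

### 6.3 The iteration

**Proposition 9.** *Let $W$ be a compact interval. Let $U\subset K\subset\operatorname{int}W$, with $U$ open and $K$ compact and nonempty, and let $I$ be the convex hull of $K$. Suppose that*
$$\Lambda_0(0)=0,\qquad\Lambda_0(y-v)<0\quad\text{for }y\in W,\ v\in I,\ y\ne v.\tag{8}$$
*Then for every $\delta>0$ there is $P=(\beta,\gamma)$ with*
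$$\|\beta\|\le\max_{v\in I}|v|+\delta,\qquad\|\gamma\|\le\delta,\tag{9}$$
*such that $\Lambda_P>0$ on $U$, $\Lambda_P=0$ on $K\setminus U$, and $\Lambda_P<0$ on $W\setminus K$.*

*Proof.* Put $Z=W\setminus U$, which is compact, and $W^+=W+[-1,1]$. For $u\in K$, call a continuous function $f:\mathbb R\to\mathbb R$ *$u$-adapted* if $f<0$ on $Z\setminus\{u\}$ and the following holds:

* if $u\in U$, then $f(u)>0$;
* if $u\notin U$, then $f(u)=0$ and $u$ is a strict local maximum of $f$.

Let $\mathcal G_u$ be the set of $Q\in X$ for which $\Lambda_Q$ is $u$-adapted. Call $P$ *$\eta$-good* if $\operatorname{dist}(P,\mathcal G_v)<\eta$ for every $v\in K$.

**Step 1: stability.** *Let $f$ be $u$-adapted and $\eta>0$. There is $\alpha>0$ such that, if $|\Lambda_S-f|<\alpha$ on $W^+$, $v\in K$ and $|v-u|<\alpha$, then $\operatorname{dist}(S,\mathcal G_v)<\eta$.*

If $u\in U$ and $\alpha$ is small, then $S$ itself belongs to $\mathcal G_v$. So let $u\notin U$. Make the following choices in order.

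* Choose $d\in(0,1/2)$ such that $f<0$ on $J\setminus\{u\}$, where $J=[u-2d,u+2d]$.
* Put $Z'=\{y\in Z:|y-u|\ge d\}$. Choose $0<d'<\min(d,\eta/2)$ such that $f<0$ on the closed $d'$-neighbourhood $Z''$ of $Z'$.
* Choose $0<\alpha<d'/2$ such that $f<-2\alpha$ on $Z''\cup\{y\in J:|y-u|\ge d'/2\}$.

By Lemma 8, there is $S'$ with $\|S'-S\|<\eta/2$ and $|\Lambda_{S'}-f|<\alpha$ on $W^+$, such that $\Lambda_{S'}$ has a unique maximum point $w$ on $J$. Then $|\Lambda_{S'}(w)|<\alpha$ and $|w-u|<d'/2$. Put
$$\tau=w-v,\qquad Q=S'+(\tau,-\Lambda_{S'}(w)).$$
We have $|\tau|<d'$ and $\|Q-S\|<\eta$. By (6), $\Lambda_Q(y)=\Lambda_{S'}(y+\tau)-\Lambda_{S'}(w)$.

This function vanishes at $v$. It is negative on $[u-d,u+d]\setminus\{v\}$, by uniqueness of $w$. It is negative on $Z'$, because $\Lambda_{S'}<-\alpha$ on $Z''$. So if $v\notin U$, then $Q\in\mathcal G_v$. If $v\in U$, then $\Lambda_Q<0$ on the compact set $Z$, and $Q+(0,\kappa)\in\mathcal G_v$ for all small $\kappa>0$.

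**Step 2: gluing.** *Let $\mathcal B\subset X$ be bounded and path connected, and suppose it meets $\mathcal G_u$ for every $u\in K$. Suppose that $H=\sup_{Q\in\mathcal B}\Lambda_Q$ is nonpositive on $Z$. Then for every $\eta>0$ there are a path $\pi$ in $\mathcal B$ and an integer $n$ such that $\pi^n$ is $\eta$-good and $|\Lambda_{\pi^n}-H|<\eta$ on $W$.*

The function $H$ is locally Lipschitz. For $u\in K$, choose $Q_u\in\mathcal B\cap\mathcal G_u$. The function
$$f_u=\max\{\Lambda_{Q_u},\,H-\eta/2\}$$
is $u$-adapted, because $H-\eta/2$ is negative on a neighbourhood of $Z$. Let $\alpha_u$ be given by Step 1 for $f_u$ and $\eta/2$. Cover $K$ by finitely many intervals $(u_j-\alpha_{u_j},u_j+\alpha_{u_j})$. Choose $\alpha>0$ such that $2\alpha$ is smaller than $\eta$ and all the $\alpha_{u_j}$.

Take a path $\pi$ in $\mathcal B$ passing through each $Q_{u_j}$, say at time $r_j$. By compactness of $W^+$, we can make it pass through finitely many further points so that $\max_r\Lambda_{\pi(r)}>H-\alpha$ on $W^+$.

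Each $r_j$ has a neighbourhood in which $\Lambda_{\pi(r)}<\Lambda_{Q_{u_j}}+\alpha$ on $W^+$. Let $\phi_j:[0,1]\to[0,\eta/2]$ be continuous, zero at $r_j$, and equal to $\eta/2$ outside that neighbourhood. The path $\pi_j(r)=\pi(r)-(0,\phi_j(r))$ satisfies
$$\big|\max_r\Lambda_{\pi_j(r)}-f_{u_j}\big|\le\alpha\quad\text{on }W^+.$$

For large $n$, Lemma 7 gives $|\Lambda_{\pi^n}-H|<2\alpha$ and $|\Lambda_{\pi_j^n}-f_{u_j}|<2\alpha$ on $W^+$, for all $j$. By Step 1, every $v\in K$ satisfies $\operatorname{dist}(\pi_j^n,\mathcal G_v)<\eta/2$ for some $j$. Since $\|\pi_j^n-\pi^n\|\le\eta/2$, the point $\pi^n$ is $\eta$-good.

**Step 3: the first approximation.** Let $\mathcal N$ be the closed subset of $X$ defined by (9). Let $L$ be a Lipschitz constant for $P\mapsto\Lambda_P|_W$ on $\mathcal N$. Put $A=1+2L$ and $\eta_1=\delta/(4A)$.

Let $\mathcal B_0$ consist of the constant pairs $(-v,\kappa)$ with $v\in I$, $0\le\kappa\le\delta/2$ and $\Lambda_0(\cdot-v)+\kappa\le0$ on $Z$. By (8) it contains every $(-v,0)$ with $v\in I$. Decreasing $\kappa$ to $0$ keeps a point in $\mathcal B_0$, so this set is path connected. It meets every $\mathcal G_v$: take $\kappa=0$ if $v\notin U$, and a small $\kappa>0$ if $v\in U$.

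Step 2 gives an $\eta_1$-good $P_1$ with values in $(-I)\times[0,\delta/2]$. In particular, the closed ball $\bar B(P_1,2A\eta_1)$ lies in $\mathcal N$.

**Step 4: induction.** Let $(U_k)$ and $(V_k)$ be increasing sequences of compact sets with unions $U$ and $W\setminus K$, where $V_1\ne\emptyset$. Suppose $P_k$ is $\eta_k$-good and $\bar B(P_k,2A\eta_k)\subset\mathcal N$.

We claim that there are $\lambda_k>0$ and points $Q_v\in\mathcal G_v\cap B(P_k,\eta_k)$, for $v\in K$, such that
$$\Lambda_{Q_v}\le-\lambda_k\ \text{ on }V_k,\qquad\Lambda_{Q_v}(v)\ge\lambda_k\ \text{ if }v\in U_k.$$
By compactness of $K$, it suffices to find a constant that works for $v$ near a given $u\in K$. Choose $Q\in\mathcal G_u\cap B(P_k,\eta_k)$, and note that $\max_{V_k}\Lambda_Q<0$. If $u\in U$, take $Q_v=Q$ for $v$ near $u$. If $u\notin U$, nearby points $v$ lie outside $U_k$. Step 1, with $f=\Lambda_Q$ and $S=Q$, then provides $Q_v\in\mathcal G_v$ in any prescribed neighbourhood of $Q$, for all $v$ close enough to $u$. This proves the claim.

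Define
$$\kappa(Q)=\max\Big\{0,\ \max_Z\Lambda_Q,\ \max_{V_k}\Lambda_Q+\lambda_k\Big\},\qquad\mathcal B_k=\{Q-(0,\kappa(Q)):Q\in B(P_k,\eta_k)\}.$$
The function $\kappa$ is $L$-Lipschitz on this ball and vanishes at every $Q_v$. So $\mathcal B_k$ is path connected, contains every $Q_v$, and lies in $\bar B(P_k,A\eta_k)$. Its envelope $H_k=\sup_{Q\in\mathcal B_k}\Lambda_Q$ is nonpositive on $Z$ and satisfies
$$H_k\ge\lambda_k\ \text{ on }U_k,\qquad H_k=0\ \text{ on }K\setminus U,\qquad H_k\le-\lambda_k\ \text{ on }V_k.\tag{10}$$

Choose $0<\eta_{k+1}\le\eta_k/2$ with $(1+2AL)\eta_{k+1}<\lambda_k$. Step 2 gives an $\eta_{k+1}$-good $P_{k+1}$ with $|\Lambda_{P_{k+1}}-H_k|<\eta_{k+1}$ on $W$. At each $\omega$, the value of $P_{k+1}$ equals the value of some element of $\mathcal B_k$. Hence $\|P_{k+1}-P_k\|\le A\eta_k$.

The balls $\bar B(P_k,2A\eta_k)$ are therefore nested, and they shrink to a point $P\in\mathcal N$. For every $k$,
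$$|\Lambda_P-H_k|\le(1+2AL)\eta_{k+1}<\lambda_k\quad\text{on }W.$$
Since $\eta_k\to0$, (10) gives the required signs. ∎

### 6.4 Proof of Theorem 2(2)

If $K=\emptyset$, take $b=s=1$ and $c=1+\delta$. Then $D<0$ everywhere, as $\zeta=1$ shows.

Otherwise take $b_0=c_0=s=1$, so that $F_\varepsilon(1)=0$ for all $\varepsilon$. Since $F_1(z)=(z-1)^2(z+1)/z\ge0$, we have $\Lambda_0(0)=0$. Since $\partial_zF_\varepsilon(1)=\varepsilon-1$, we have $\Lambda_0(u)<0$ for $u\ne0$. So (8) holds for every $W$.

Apply Proposition 9 to $\log U\subset\log K$. The bounds (9) do not depend on $W$. We may therefore take $W$ so large that (5) gives $\Lambda_P<0$ outside $W$ for every $P$ satisfying (9). Proposition 6 completes the proof. ∎

### 6.5 Proof of Theorem 3(2)

Put $\ell=\log(\max K/\varepsilon_0)$. It suffices to find $b_0>0$, $s\ge2$ and $c_0$ with $\|c_0-1\|\le\delta/2$ such that
$$\Lambda_0(0)=0,\qquad\Lambda_0<0\ \text{ on }[-\ell,\infty)\setminus\{0\}.\tag{11}$$
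Indeed, we then apply Proposition 9 to $\log U\subset\log K$, with $\delta/2$ in place of $\delta$ and $W=[\log\varepsilon_0,w]$. We take $w$ so large that (5) and (9) give $\Lambda_P<0$ beyond $w$.

The function $\theta_1$ is nonconstant, so $\dot\theta_1(\bar\omega)\ne0$ at some point $\bar\omega$. Put
$$\xi=4+\sin\big(N(\theta_1-\theta_1(\bar\omega))\big),\qquad\text{where }N\dot\theta_1(\bar\omega)=-50.$$
Then $\xi\ge3$. The function $g=\max\{0,\dot\xi+\xi^2(\xi-1)+1\}$ vanishes near $\bar\omega$, and hence on an orbit segment $\bar\omega[0,T]$ with $T>0$.

For $0<h<e^{-\ell}$ and $r\in[0,1]$, consider the coefficients
$$c=1,\qquad b=g+h^2,\qquad s=2+rh/b,$$
and let $D_r$ be their discriminant. For $\varepsilon\ge1$,
$$-\xi^2R_\varepsilon[1/\xi]=p_\varepsilon(\cdot,\xi)-\dot\xi\ge1-\varepsilon rh.$$
So $D_0<0$ on $[1,\infty)$, and every $D_r$ is negative on $[1,e^\ell]$.

Now take $r=1$ and $\varepsilon=h^{-2}$. Along $\bar\omega[0,T]$, for $x\ge0$,
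$$x'=x^2-x^3+x-2-1/h\le-x^2-(1/h-1).$$
Fix $h$ so small that $\frac\pi2(1/h-1)^{-1/2}<T$. Then every solution that is positive at time $0$ reaches zero before time $T$. There is thus no positive minimal set, and $D_1(h^{-2})>0$.

Choose $\varepsilon_1>h^{-2}$ larger than $27s_+^2/(4b_-)$ for all $r$. By continuity, there is $r$ with $\max_{[1,\varepsilon_1]}D_r=0$. Fix this $r$, and hence $s$.

Perturb $c$ by Lemma 8 and add a small constant. We obtain $c_0$, arbitrarily close to 1, whose discriminant has maximum $0$ on $[1,\varepsilon_1]$, attained at a single point $\hat\varepsilon$. If the perturbation is small, the discriminant remains negative on $[1,e^\ell]$, so $\hat\varepsilon>e^\ell$. By (5), it is also negative beyond $\varepsilon_1$. Taking $b_0=\hat\varepsilon b$ gives (11). ∎

## 7. Proof of Corollary 4

For periodic coefficients, the period map $\Pi(z,\varepsilon,\mu)$ of (3) is real analytic on its open domain. The variational equations give $\Pi_\mu<0$ and $\Pi_{zz}>0$. By Proposition 6 applied to $c+\mu$, we have $\mu=D(\varepsilon)$ exactly when the system
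$$\Pi=z,\qquad\Pi_z=1$$
has a solution $z>0$. At such a solution, the Jacobian determinant with respect to $(z,\mu)$ is $-\Pi_\mu\Pi_{zz}\ne0$. By the implicit function theorem, $D$ is analytic. By (5), it has finitely many zeros.

For the second assertion, apply Theorem 2(2) on the dyadic solenoid. Let $U$ be a union of $N$ open intervals with disjoint compact closures in $(0,\infty)$, and let $K=\overline U$. Approximate $b$ and $c$ uniformly by real-valued finite linear combinations of characters. Along orbits, these are trigonometric polynomials with a common period.

By Lemma 5(d), close approximations retain at least $2N$ sign changes of $D$. By Lemma 5(c), $D$ is the same whether computed on the solenoid or on the periodic factor. Its zeros are isolated, so there are at least $2N$ saddle-nodes. ∎
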